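\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ab}{\bar{\mathcal{A}}_b}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Large Deviations without Exponential Moments for Stochastic Partial Differential Equations with Poisson Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Budhiraja, Chen and Dupuis proved a small noise large deviation principle for equations in the dual of a nuclear space whose jumps have Gaussian tails. We show that their action functional continues to govern large deviations, at the same speed, when the jumps have no exponential moment. Level sets are then no longer compact, and the principle takes the original form of Freidlin and Wentzell, in Skorokhod's $M_1$ metric. Let $s_j$ be the singular values of the injection of the space containing the jumps into the space in which deviations are measured. We prove that a moment of the form $\exp(\delta\|G\|^\alpha)$ for the jump coefficient at the origin suffices for all equations in the class if and only if $s_j=o(j^{1-1/\alpha})$. For Hilbert--Schmidt injections the exponent $2$ is thus lowered to $2/3$, which is optimal. For one-sided jumps, second moments suffice. In particular, the exponential integrability assumption can be deleted from a model for the spread of a pollutant.
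\end{abstract}

\section{Introduction}

Pollutant releases, synaptic inputs and other impulsive perturbations of a partial differential equation are commonly modeled by a Poisson random measure (PRM). When the impulses are small and frequent one is led to
\begin{equation}\label{spde}
X^\eps_t=X_0+\int_0^tA(s,X^\eps_s)\,ds+\eps\int_0^t\int_\X G(s,X^\eps_{s-},v)\,\tilde N^{1/\eps}(ds\,dv),
\end{equation}
where $\tilde N^{1/\eps}$ is a compensated PRM with intensity $\eps^{-1}ds\,\nu(dv)$. Kallianpur and Xiong \cite{KX} showed that second moments of $G$ are enough for well-posedness in the dual of a nuclear space. Budhiraja, Chen and Dupuis \cite[Theorem 3.8]{BCD} obtained a large deviation principle (LDP) under the further assumption that $e^{\delta f^2}$ is integrable on sets of finite measure, where $f$ is either the growth constant or the Lipschitz constant of $G$.

Assumptions of this type have been retained in much of the later work; see \cite{YZZ,XZ,GS}. Wu, Zhai and Zhu \cite{WZZ} need only one exponential moment of the Lipschitz constant, but keep the Gaussian condition on the growth constant. Other results assume all exponential moments of the jumps \cite{RZ,SZ,BD}. For random walks in $\mathbb R^d$ with one exponential moment, Borovkov and Mogulskii \cite{BM} proved an ``extended'' LDP in an $M_1$ metric; see also \cite{Vy}. For heavier tails, the sample path results of \cite{RBZ,BBRZ} use regularity of the tails and slower speeds, so they do not identify the rates of exponentially rare events. Without moment assumptions, the upper bound at the usual speed can fail even for sums of independent vectors in $\mathbb R^3$ \cite{Di}.

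The aim of this paper is to determine how heavy the tails of $G(t,0,v)$ may be if the action functional $I$ of \cite{BCD} is to describe \eqref{spde} at speed $1/\eps$. Suppose that the jumps lie in $\Phi_{-p}$, that the monotonicity condition holds in $\Phi_{-q}$, and that the injection $\Phi_{-p}\to\Phi_{-q}$ has singular values $s_j$. Theorem \ref{main} shows that integrability of $\exp(\delta\|G(t,0,v)\|_{-p}^\alpha)$ guarantees the Freidlin--Wentzell bounds in $\Phi_{-q}$ exactly when
\[
j^{1/\alpha-1}s_j\longrightarrow0 .
\]
No regularity of the tails is assumed. Theorem \ref{cone} removes the tail assumption altogether for one-sided jumps. Two features of these results are unavoidable (Proposition \ref{limits}). For $\alpha\le1$ the upper bound cannot in general be stated for arbitrary closed sets, and the state dependent part $G(t,u,v)-G(t,0,v)$ must keep light tails. Under the hypotheses of \cite{BCD} our bounds reduce to the usual LDP.

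We use the variational representation of \cite{BDM}. As in \cite{MSZ,LSZZ}, the controlled process is compared with a deterministic equation driven by a random control. In the present setting the martingale part of the controlled process need not vanish, so the two equations cannot be given the same control. We construct a new, anticipating control, which imitates each large jump that has occurred by a burst of similar jumps just before it. The extra cost is bounded by counting types of jumps, in the spirit of the classical proof of Sanov's theorem. This count is where the singular values enter.

Section \ref{prelim} contains background. The results are stated and proved in Section \ref{results}, and Section \ref{example} applies them to the pollutant model of \cite{BCD}. Two auxiliary lemmas are proved in the Appendix.

\section{Preliminaries}\label{prelim}

\subsection{Controlled Poisson Random Measures}

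Let $\X$ be a locally compact Polish space, $\nu$ a measure that is finite on compact sets, $\X_T=[0,T]\times\X$ and $\nu_T=dt\otimes\nu$. Let $\bar N$ be a PRM on $\X_T\times[0,\infty)$ with intensity $\nu_T\otimes dr$, and use its completed filtration. For predictable $\varphi\ge0$, let $N^\varphi$ consist of the points $(t,v)$ for which $\bar N$ has an atom $(t,v,r)$ with $r\le\varphi(t,v)$. Its compensator is $\varphi\,\nu_T$. Put
\[
l(r)=r\log r-r+1,\qquad L_T(\varphi)=\int_{\X_T}l(\varphi)\,d\nu_T .
\]
Fix compact sets $K_n\uparrow\X$. Let $\Ab$ be the class of predictable $\varphi$ that, for some $n$, take values in $[1/n,n]$ for $v\in K_n$ and equal $1$ otherwise. For bounded measurable $F$,
\begin{equation}\label{rep}
-\eps\log\E e^{-F(N^{1/\eps})/\eps}=\inf_{\varphi\in\Ab}\E\big[L_T(\varphi)+F(N^{\varphi/\eps})\big];
\end{equation}
see \cite{BDM}, \cite[Section 5.2]{BCD} and \cite[Chapter 8]{BD}. We will use the elementary inequalities
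\begin{gather}
ar\le\lambda^{-1}\big(e^{\lambda a}+l(r)\big)\qquad(a,r\ge0,\ \lambda>0),\label{young}\\
(r-1)^2\le2\Lambda\, l(r)\quad(0\le r\le\Lambda,\ \Lambda\ge1),\qquad r\le6\,l(r)\quad(r\ge2).\label{elem}
\end{gather}

\subsection{The Equation}

Let $\Phi=\bigcap_n\Phi_n$ be a countably Hilbertian nuclear space with increasing norms, and let $\Phi'=\bigcup_n\Phi_{-n}$ be its dual. As in \cite{BCD}, there is an orthonormal basis $\{\phi_j\}\subset\Phi$ of $\Phi_0$ that is a complete orthogonal system in every $\Phi_n$, $n\in\mathbb Z$. The isometry $\theta_p:\Phi_{-p}\to\Phi_p$ sends $\phi_j/\|\phi_j\|_{-p}$ to $\phi_j/\|\phi_j\|_p$. The coefficients $A$ and $G$ are measurable and $\Phi'$-valued. The following is Condition 2.7 of \cite{BCD}, and it is assumed throughout.

\begin{condition}\label{KX}
There is $p_0$ such that for each $p\ge p_0$ one can find $q\ge p$ and $K<\infty$ with the following properties for all $t\in[0,T]$.
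\begin{enumerate}
\item[(a)] The maps $u\mapsto A(t,u)\in\Phi_{-q}$ and $u\mapsto G(t,u,\cdot)\in L^2(\nu;\Phi_{-p})$ are continuous on $\Phi_{-p}$.
\item[(b)] $2A(t,\phi)[\theta_p\phi]\le K(1+\|\phi\|_{-p}^2)$ for $\phi\in\Phi$.
\item[(c)] Both $\|A(t,u)\|_{-q}^2$ and $\int\|G(t,u,v)\|_{-p}^2\nu(dv)$ are at most $K(1+\|u\|_{-p}^2)$.
\item[(d)] For $u_1,u_2\in\Phi_{-p}$,
\[
2\langle A(t,u_1)-A(t,u_2),u_1-u_2\rangle_{-q}+\int\|G(t,u_1,v)-G(t,u_2,v)\|^2_{-q}\nu(dv)\le K\|u_1-u_2\|^2_{-q}.
\]
\end{enumerate}
\end{condition}

Fix such a pair $p,q$ and $X_0\in\Phi_{-p}$. Write $V=\Phi_{-p}$, with norm $\|\cdot\|$, and $H=\Phi_{-q}$, with norm $|\cdot|$ and inner product $\langle\cdot,\cdot\rangle$. The singular values of the injection $V\to H$ are
\[
s_j=\sup_{\#S=j}\ \min_{i\in S}|\phi_i|/\|\phi_i\|\in(0,1].
\]
By \cite[Theorems 6.2.2 and 6.3.1]{KX}, equation \eqref{spde} has a pathwise unique strong solution, and its paths are a.s.\ bounded in $V$. The integrals in \eqref{spde} therefore converge in $H$, and the paths lie in $\D=D([0,T]:H)$. For $\varphi\in\Ab$, let $X^{\eps,\varphi}$ be obtained by applying the solution map to $N^{\varphi/\eps}$. By Girsanov's theorem (see \cite[Section 3.2]{BCD} and \cite[Lemma 7.1]{BPZ}), $X=X^{\eps,\varphi}$ is a.s.\ bounded in $V$ and solves
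\begin{equation}\label{controlled}
dX_t=A(t,X_t)\,dt+\int_\X G(t,X_{t-},v)\big(\eps N^{\varphi/\eps}(dt\,dv)-\nu(dv)\,dt\big).
\end{equation}

\subsection{Freidlin--Wentzell Bounds}

Write $|x|_t=\sup_{s\le t}|x_s|$. The completed graph of $x\in\D$ is the curve in $[0,T]\times H$ obtained by filling in each jump with a segment. The $M_1$ distance $\rho(x,y)$ is the infimum of $\sup_r|t(r)-t'(r)|\vee|u(r)-u'(r)|$ over continuous nondecreasing parametrizations $(t,u)$ and $(t',u')$ of the two completed graphs \cite{Wh,PR}. It is a metric, dominated by the usual Skorokhod ($J_1$) distance and by $|x-y|_T$. The maps $x\mapsto x_T$ and $x\mapsto|x|_T$ are $1$-Lipschitz for $\rho$.

\begin{definition}\label{FW}
Let $\kappa\in\{0,1\}$ and $w(x)=(1+|x|_T)^\kappa$. The family $\{X^\eps\}$ satisfies the \textbf{Freidlin--Wentzell bounds} with action $J:\D\to[0,\infty]$ if, for all $y\in\D$ and $a,\delta>0$,
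\begin{gather}
\liminf_{\eps\to0}\eps\log\PP\big(\rho(X^\eps,y)<\delta\big)\ge-J(y),\label{LB}\\
\limsup_{\eps\to0}\eps\log\PP\big(\rho(X^\eps,\{J\le a\})>\delta\,w(X^\eps)\big)\le-a.\label{UB}
\end{gather}
\end{definition}

For $\kappa=0$ these are the inequalities of \cite[Chapter 3]{FWbook}. The weight with $\kappa=1$ accommodates noise that grows with the state, and has no effect on bounded sets. Let $\Gamma^\delta$ denote the $\delta$-neighborhood of $\Gamma$. For every bounded Borel set $\Gamma$, and for every Borel set if $\kappa=0$, \eqref{UB} gives
\[
\limsup_{\eps\to0}\eps\log\PP(X^\eps\in\Gamma)\le-\lim_{\delta\to0}\inf_{\Gamma^\delta}J ,
\]
which is the form of the upper bound used in \cite{BM}. If $J$ has compact level sets, Definition \ref{FW} is equivalent to the LDP in $(\D,\rho)$.

\section{Large Deviation Bounds}\label{results}

For measurable $g:\X_T\to[0,\infty)$ let
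\[
A_g(t,u)=A(t,u)+\int_\X G(t,u,v)(g(t,v)-1)\,\nu(dv).
\]
We say that $y\in C([0,T]:H)$ is \emph{driven by} $g$ if it is bounded in $V$, $\int|G(t,y_t,v)|\,|g-1|\,d\nu_T<\infty$, and $y_t=X_0+\int_0^tA_g(s,y_s)\,ds$. The action functional of \cite{BCD} is
\[
I(y)=\inf\{L_T(g):y\text{ is driven by }g\},\qquad\inf\varnothing=\infty .
\]

Let $\HH$ be the class of measurable $f:\X_T\to[0,\infty]$ for which there is $\delta>0$ such that $\int_Ee^{\delta f}d\nu_T<\infty$ whenever $\nu_T(E)<\infty$. Let $\HH^\infty$ be the class for which every $\delta$ has this property. Put
\[
z(t,v)=G(t,0,v),\qquad h(t,v)=1+\|z(t,v)\| .
\]

\begin{condition}[Dependence on the state]\label{state}
There are $\kappa\in\{0,1\}$, $b_0\in\HH^\infty$ and $b_1\in\HH$ such that, for all $u,u'\in V$,
\[
|G(t,u,v)-G(t,0,v)|\le b_0(t,v)(1+|u|)^\kappa,\qquad|G(t,u,v)-G(t,u',v)|\le b_1(t,v)|u-u'|.
\]
If $\kappa=0$, then also $\sup_{t,u}\int|G(t,u,v)|^2\nu(dv)<\infty$.
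\end{condition}

Condition 3.5 of \cite{BCD} implies this condition with $\kappa=1$. For additive noise it always holds, with either value of $\kappa$. The weight $w$ is always taken with the $\kappa$ of Condition \ref{state}. Our main result is the following.

\begin{theorem}\label{main}
Let $\alpha>0$.
\begin{enumerate}
\item[(a)] Suppose that $j^{1/\alpha-1}s_j\to0$. If Condition \ref{state} holds and $h^\alpha\in\HH$, then $\{X^\eps\}$ satisfies the Freidlin--Wentzell bounds with action $I$. Moreover,
\begin{equation}\label{laplace}
\lim_{\eps\to0}-\eps\log\E e^{-F(X^\eps)/\eps}=\inf_{\D}(F+I)
\end{equation}
for every bounded $F$ such that $\sup\{|F(x)-F(y)|:\rho(x,y)\le\delta w(x)\}\to0$ as $\delta\to0$.
\item[(b)] Suppose that $j^{1/\alpha-1}s_j\not\to0$. Then there is an equation with $A=0$, $G=G(v)$ and $h^\alpha\in\HH$ for which the Freidlin--Wentzell bounds fail for every $J:\D\to[0,\infty]$ and both values of $\kappa$.
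\end{enumerate}
\end{theorem}

\begin{remark}\rm
The condition on $s_j$ is automatic for $\alpha>1$, and for $\alpha=1$ it says that the injection is compact. A Hilbert--Schmidt injection has $js_j^2\to0$, so $\alpha=2/3$ is allowed. The space with $\|\phi_j\|_n=(\sqrt j\log(ej))^n$ and $q=p+1$ shows that no smaller exponent works for all Hilbert--Schmidt injections. By nuclearity, any given $\alpha>0$ is allowed once $q$ is large, provided Condition \ref{state} holds in that norm.
\end{remark}

\begin{theorem}[One-sided jumps]\label{cone}
Suppose that $s_j\to0$, that Condition \ref{state} holds with $\kappa=1$, and that for some $\phi\in\Phi$ we have $\|z\|\le z[\phi]$ $\nu_T$-a.e. Then the conclusions of Theorem \ref{main}(a) hold, with no further integrability assumption on $h$.
\end{theorem}

\begin{proposition}\label{limits}
\begin{enumerate}
\item[(a)] There is a two dimensional equation with additive one-sided jumps and $h\in\HH$ for which the usual LDP fails, in both the $J_1$ and the $M_1$ topology, for every $J:\D\to[0,\infty]$.
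\item[(b)] There is a one dimensional linear equation with $z=0$ that satisfies Condition \ref{state} with $b_0\in\HH$ in place of $b_0\in\HH^\infty$, and for which the Freidlin--Wentzell bounds fail for every $J$.
\end{enumerate}
\end{proposition}

\begin{remark}\rm
Under the hypotheses of \cite[Theorem 3.8]{BCD}, Theorem \ref{main}(a) applies with $\alpha=2$. Let $V\to\Phi_{-p_1}$ be Hilbert--Schmidt. The level sets of $I$ are then bounded in $V$ and compact in $C([0,T]:\Phi_{-p_1})$ \cite[Theorem 3.7, Proposition 3.12]{BCD}. The moment estimate at the start of the proof of \cite[Proposition 3.13]{BCD}, together with \eqref{rep}, confines $X^\eps$ to a ball of $V$ up to an event of arbitrarily large exponential rate. On such a ball, closeness in $H$ implies closeness in $\Phi_{-p_1}$. Also, $M_1$ closeness to an equicontinuous family implies uniform closeness. Thus in that case our bounds give the LDP in $D([0,T]:\Phi_{-p_1})$ proved there.
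\end{remark}

In Sections \ref{lemmas}--\ref{proofs}, \emph{Case I} refers to the hypotheses of Theorem \ref{main}(a). \emph{Case II} refers to those of Theorem \ref{cone}, and in that case we set $\alpha=1$.

\subsection{Preparatory Lemmas}\label{lemmas}

We may assume $b_0\ge1$. Condition \ref{state}, or Condition \ref{KX}(c) with $q$ in place of $p$ when $\kappa=1$, gives
\begin{equation}\label{L2}
\int|G(t,u,v)|^2\nu(dv)\le C(1+|u|)^{2\kappa}.
\end{equation}
Every $f\in\HH$ is bounded outside a set of finite measure. Otherwise, since $\nu_T$ is atomless and $\sigma$-finite, we could choose $E_n\subset\{\delta f>n\}$ of measure $2^{-n}$, and $e^{\delta f}$ would not be integrable on $\bigcup E_n$. As $\|z\|\in L^2(\nu_T)$, we can therefore fix a set $E$ of finite measure outside which $h+b_0$ is bounded. It also follows that, for each $\lambda$, $\int_Se^{\lambda b_0}d\nu_T\to0$ as $\nu_T(S)\to0$. By \eqref{young} there is then a nondecreasing $\omega$ with $\omega(0+)=0$ such that
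\begin{equation}\label{UI}
\int_Sb_0\,g\,d\nu_T\le\omega(\nu_T(S))\,(1+L_T(g))\qquad\text{for all }S\text{ and }g\ge0 .
\end{equation}

\begin{lemma}\label{stab}
There are $C\ge1$ and $0\le k_0\in L^1[0,T]$ such that, for all $g\ge0$, the function $k_g(t)=k_0(t)+C\big(1+\int l(g(t,v))\nu(dv)\big)$ satisfies
\begin{equation}\label{mono}
\int_{\{g(t,\cdot)>2\}}b_1g\,d\nu\le k_g(t),\qquad\langle A_g(t,u)-A_g(t,u'),u-u'\rangle\le k_g(t)|u-u'|^2 ,
\end{equation}
whenever the terms are defined. Consequently, if $y,\tilde y$ are $V$-valued and absolutely continuous in $H$, with $y_0=\tilde y_0$, $\dot y=A_g(t,y)+f$ and $\dot{\tilde y}=A_g(t,\tilde y)+\tilde f$, then
\begin{equation}\label{gron}
|y-\tilde y|_T\le\exp\Big(\int_0^Tk_g\,dt\Big)\int_0^T|f-\tilde f|\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $b_1\le c$ outside a set $E'$ of finite measure. On $\{g>2\}$, \eqref{young} and \eqref{elem} give $b_1g\le6c\,l(g)+\delta^{-1}(1_{E'}e^{\delta b_1}+l(g))$. This proves the first inequality. Put $e=u-u'$ and $\Delta G=G(t,u,\cdot)-G(t,u',\cdot)$. The product $|\Delta G|\,|e|\,|g-1|$ is at most $b_1g|e|^2$ on $\{g>2\}$, and at most $\frac12|\Delta G|^2+2l(g)|e|^2$ on $\{g\le2\}$. Condition \ref{KX}(d) now gives the second inequality, and Gronwall's lemma gives \eqref{gron}.
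\end{proof}

The next two lemmas are proved in the Appendix.

\begin{lemma}\label{exist}
Let $g\ge0$, $g-1\in L^2(\nu_T)$, $f\in L^1([0,T];V)$ and $u\in V$. The equation $\dot y=A_g(t,y)+f$, $y_{t_0}=u$, has a unique solution that is bounded in $V$ and absolutely continuous in $H$. The solution is a measurable, nonanticipating function of the data, and
\[
(1+\|y_t\|^2)^{1/2}\le\Big((1+\|u\|^2)^{1/2}+\int_{t_0}^t\|f\|\,ds\Big)\exp\Big(C\int_{t_0}^t\big(1+\|g(s,\cdot)-1\|_{L^2(\nu)}\big)ds\Big).
\]
\end{lemma}

We write $y^g$ for the solution with $f=0$ and $y_0=X_0$. Thus $I(y^g)\le L_T(g)$.

\begin{lemma}\label{cells}
In Cases I and II, for every $\eta>0$ there are $c_\eta<\infty$ and a countable measurable partition $\{C_j\}$ of $E$, up to a null set, such that $\sum_j\nu_T(C_j)^\eta<\infty$ and
\[
|z(\xi)-z(\xi')|\le\eta\,h(\xi)^\alpha+c_\eta\qquad\text{whenever $\xi,\xi'$ lie in the same cell.}
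\]
\end{lemma}

The last lemma is a stochastic Gronwall estimate relative to a running maximum.

\begin{lemma}\label{weighted}
For each $\eps$, let $w_t\ge1$ be adapted, c\`adl\`ag and nondecreasing. Let $e_t=\int_0^ta_s\,ds+\MM_t+\RR_t$ be $H$-valued and adapted, where $\MM$ is a locally square integrable martingale and $\RR$ has finite variation. Suppose that $\MM$ and $\RR$ start at $0$ and have no common jumps, and that $\langle a_t,e_t\rangle\le k(t)|e_t|^2$ for a progressive $k\ge0$ with $\int_0^Tk\,dt\le C$. If, as $\eps\to0$,
\[
\E\int_0^Tw_{t-}^{-2}\,d[\MM]_t\to0\qquad\text{and}\qquad\Xi:=\int_0^Tw_{t-}^{-1}|d\RR_t|\to0\ \text{ in probability},
\]
then $|e|_T/w_T\to0$ in probability.
\end{lemma}

\begin{proof}
Let $\beta_t=w_t^{-2}\exp(-2\int_0^tk\,ds)$ and $U_t=\beta_t|e_t|^2$. Since $d\beta\le-2k\beta\,dt$, It\^o's formula gives
\[
U_t\le2\int_0^t\beta_{s-}\langle e_{s-},d\MM_s\rangle+\int_0^Tw_{s-}^{-2}\,d[\MM]_s+2\,\Xi\sup_{s<t}U_s^{1/2}+\Xi^2 .
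\]
Let $\sigma=\inf\{t:U_t>1\}$. The first integral, stopped at $\sigma$, has second moment at most $\E\int_0^Tw_{s-}^{-2}d[\MM]_s$. By Doob's inequality, $\sup_{t\le\sigma\wedge T}U_t\to0$ in probability. As $U_\sigma\ge1$ on $\{\sigma\le T\}$, we get $\sup_{t\le T}U_t\to0$ in probability. Finally $|e|_T^2\le e^{2C}w_T^2\sup_tU_t$.
\end{proof}

\subsection{Replacing the Noise by a Control}

The following proposition is the main step. The controls that it produces are not adapted.

\begin{proposition}\label{key}
Assume Case I or II. Let $M<\infty$ and $\delta>0$, and let $\varphi_\eps\in\Ab$ satisfy $L_T(\varphi_\eps)\le M$ a.s. Then there are random functions $g_\eps\ge0$ with $g_\eps-1\in L^2(\nu_T)$ such that, for all small $\eps$,
\[
\E L_T(g_\eps)\le\E L_T(\varphi_\eps)+\delta,\qquad\PP\big(\rho(X^{\eps,\varphi_\eps},y^{g_\eps})>\delta\,w(X^{\eps,\varphi_\eps})\big)\le\delta .
\]
\end{proposition}

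\begin{proof}
Write $\varphi=\varphi_\eps$, $X=X^{\eps,\varphi}$, $w_t=(1+|X|_t)^\kappa$ and $w=w_T$. Fix $\eta\in(0,1/4)$ and the partition of Lemma \ref{cells}. Constants $C$ may depend on $M$, but not on $\eps$ or $\eta$. We write $o_P(w)$ for a quantity whose ratio to $w$ tends to $0$ in probability as $\eps\to0$ with $\eta$ fixed. Set
\[
R=\eps^{-1/4},\qquad\Lambda=\log(1/\eps),\qquad B=\{h+b_0>R\},\qquad\tau=\eps^{1+\gamma},
\]
where $\gamma=2+2/\alpha$ in Case I and $\gamma=\eta/4$ in Case II. For small $\eps$ we have $B\subset E$. By Chebyshev's inequality, $\nu_T(B)$ decays faster than any power of $\eps$ in Case I, and is $O(\eps^{1/2})$ in Case II. In both cases
\begin{equation}\label{Bsmall}
\eps^{-\gamma}\nu_T(B)^\eta\to0 .
\end{equation}

Let $\psi=\varphi1_{B^c}$, $\bar\psi=\psi\wedge\Lambda$ and $k=k_\psi$. Then $k\ge k_{\bar\psi}\ge1$ and $\int_0^Tk\,dt\le C$. Let $(t_i,v_i)$, $1\le i\le n$, be the atoms of $N^{\varphi/\eps}$ in $B$, with $t_1<\dots<t_n$, and put $z_i=z(t_i,v_i)$ and $h_i=h(t_i,v_i)$. For predictable $Q\ge0$,
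\begin{equation}\label{comp}
\E\,\eps\sum_iQ(t_i,v_i)=\E\int_BQ\varphi\,d\nu_T .
\end{equation}
The random set $S=B\cup\{\psi>\Lambda\}$ has measure at most $\nu_T(B)+M/l(\Lambda)$, which tends to $0$. Hence \eqref{UI} and \eqref{comp} give
\begin{equation}\label{few}
\E(\eps n)\le\E\int_Sb_0\varphi\,d\nu_T\to0 .
\end{equation}
Finally, put
\[
f(t)=\int_\X z\,(\psi-\bar\psi)\,d\nu,\qquad\Sigma=\int_{\X_T}h\,(\psi-\bar\psi)\,d\nu_T+\eps\sum_ih_i,\qquad\Sigma_\alpha=\eps\sum_ih_i^\alpha .
\]

\emph{Step 1: averaging the small jumps.}
Applying Lemma \ref{exist} between the times $t_i$, define the adapted process
\begin{equation}\label{Z}
Z_t=X_0+\int_0^t\big(A_{\bar\psi}(s,Z_s)+f(s)\big)ds+\eps\sum_{t_i\le t}z_i .
\end{equation}
By \eqref{elem}, $\|\bar\psi(t,\cdot)-1\|_{L^2(\nu)}\le\sqrt{2\Lambda}\,k(t)$. Therefore
\begin{equation}\label{Zbound}
\sup_t\|Z_t\|\le Ce^{C\sqrt\Lambda}(1+\Sigma),\qquad|A_{\bar\psi}(t,u)|\le C\sqrt\Lambda\,k(t)(1+\|u\|).
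\end{equation}
By \eqref{controlled}, $e=X-Z$ has the form in Lemma \ref{weighted}, with $a_t=A_{\bar\psi}(t,X_t)-A_{\bar\psi}(t,Z_t)$ and
\begin{align*}
\MM_t&=\int_0^t\!\int_\X1_{B^c}\,G(s,X_{s-},v)\,\big(\eps N^{\varphi/\eps}-\varphi\,\nu_T\big)(ds\,dv),\\
\RR_t&=\int_0^t\!\int_\X\big(G(s,X_s,v)-z\big)(\psi-\bar\psi)\,d\nu\,ds+\eps\sum_{t_i\le t}\big(G(t_i,X_{t_i-},v_i)-z_i\big).
\end{align*}
On $\{\psi\le2\}$ we use \eqref{L2}. On $\{\psi>2\}\subset B^c$ we use $|G(t,X_t,v)|\le Rw_t$ and $\psi\le6l(\varphi)$. This gives $\E\int_0^T w_{t-}^{-2}d[\MM]_t\le C\eps R^2\to0$. Also $\E\,\Xi\le\E\int_Sb_0\varphi\,d\nu_T\to0$. Hence
\begin{equation}\label{XZ}
|X-Z|_T=o_P(w).
\end{equation}

\emph{Step 2: the size of the forcing.}
We claim that
\begin{equation}\label{size}
\limsup_{\eps\to0}\PP(\Sigma_\alpha>\lambda w)\le C/\lambda\quad(\lambda>0),\qquad\eps^{\gamma/2}(1+\Sigma)=o_P(w).
\end{equation}
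In Case I, \eqref{comp} and \eqref{young} give $\E\Sigma_\alpha\le C$. Considering $\alpha\ge1$ and $\alpha<1$ separately, we also have $\Sigma\le6MR+\Sigma_\alpha+\eps(\Sigma_\alpha/\eps)^{1/\alpha}$. The claim follows.

In Case II we first note that
\[
A_{\bar\psi}(t,u)[\phi]\ge-Ck(t)(1+|u|).
\]
For the term $A(t,u)[\phi]$, use Condition \ref{KX}(c) with $q$ in place of $p$. For the integral over $\{\bar\psi\le2\}$, use \eqref{L2}, \eqref{elem} and the Cauchy--Schwarz inequality. On $\{\bar\psi>2\}$, use \eqref{mono} and $G(t,u,v)[\phi]\ge-\|\phi\|_q\,b_1|u|$, which holds because $z[\phi]\ge0$. Now apply \eqref{Z} at time $T$ to $\phi$. Since $\|z\|\le z[\phi]$,
\[
\int_{\X_T}\|z\|(\psi-\bar\psi)\,d\nu_T+\eps\sum_i\|z_i\|\le C(1+|Z|_T).
\]
By \eqref{few} and \eqref{XZ}, $\Sigma_1\le\Sigma\le Cw$ with probability tending to one. This proves \eqref{size}.

\emph{Step 3: the new control and its cost.}
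Partition $[0,T]$ at the times $t_i$ and at the times when $\int_0^tk\,ds$ is a multiple of $\tau$. The number $m$ of intervals is at most $C/\tau+n+1$, so $\E(\eps m)\le C\eps^{-\gamma}$. For $t>0$ let $\sigma(t)$ be the last partition time strictly before $t$. For $(t,v)\in B\cap C_j$ let
\[
D(t,v)=B\cap C_j\cap\big((\sigma(t),t]\times\X\big),\qquad\mu(t,v)=\nu_T(D(t,v)).
\]
The process $\sigma$ is adapted and left continuous, so $\mu$ is predictable.

Put $\theta=1-2\eta$. On a fixed cell and a fixed interval $\Delta$ of the partition, $\mu$ is the distribution function in time of the measure against which we integrate below, and it is continuous. Hence
\begin{align*}
\int_B(\eps/\mu)^\theta d\nu_T&=\frac{\eps^\theta}{2\eta}\sum_j\sum_\Delta\nu_T\big(B\cap C_j\cap(\Delta\times\X)\big)^{2\eta}\\
&\le\frac{(\eps m)^\theta}{2\eta}\sum_j\nu_T(B\cap C_j)^{2\eta}
\le\frac{(\eps m)^\theta}{2\eta}\,\nu_T(B)^\eta\sum_j\nu_T(C_j)^\eta ,
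\end{align*}
where we used H\"older's inequality in $\Delta$. By \eqref{Bsmall},
\begin{equation}\label{info}
\E\int_B(\eps/\mu)^\theta d\nu_T\to0 .
\end{equation}
In particular, by \eqref{comp}, all $\mu_i=\mu(t_i,v_i)$ are a.s.\ positive. The sets $D_i=D(t_i,v_i)$ are disjoint subsets of $B$, where $\psi$ vanishes. Define
\[
g=g_\eps=\psi+\sum_i\frac{\eps}{\mu_i}1_{D_i}.
\]
Then $g-1\in L^2(\nu_T)$ a.s., and
\[
L_T(g)=\int_{B^c}l(\varphi)\,d\nu_T+\nu_T(B)+\eps\sum_i\big(\log(\eps/\mu_i)-1\big).
\]
By \eqref{comp} and \eqref{young},
\[
\E\,\eps\sum_i\log^+(\eps/\mu_i)\le\theta^{-1}\E\int_B\big(1+(\eps/\mu)^\theta+l(\varphi)\big)d\nu_T .
\]
Together with \eqref{info} this yields
\begin{equation}\label{cost}
\E L_T(g)\le\E L_T(\varphi)+4\eta M+o(1).
\end{equation}

\emph{Step 4: spreading out the large jumps.}
Let $\sigma_i=\sigma(t_i)$ and $\chi_i(t)=\nu_T(D_i\cap([0,t]\times\X))/\mu_i$. The function $\chi_i$ is absolutely continuous and rises from $0$ to $1$ on $[\sigma_i,t_i]$. The path
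\[
\tilde Z_t=Z_t+\eps\sum_iz_i\big(\chi_i(t)-1_{\{t\ge t_i\}}\big)
\]
is absolutely continuous in $H$, and equals $Z$ outside the disjoint intervals $(\sigma_i,t_i)$. On each of these intervals the integral of $k$ is at most $\tau$. By \eqref{Zbound} and \eqref{elem},
\[
|A_{\bar\psi}(t,Z_t)|+|A_{\bar\psi}(t,\tilde Z_t)|\le\Theta k(t),\qquad|f(t)|\le6Rk(t),\qquad\text{where }\Theta=Ce^{C\sqrt\Lambda}(1+\Sigma).
\]
Since $e^{C\sqrt\Lambda}=o(\eps^{-\gamma/2})$, \eqref{size} and \eqref{few} imply
\begin{equation}\label{windows}
(n+1)\tau\Theta=o_P(w).
\end{equation}

Match the completed graphs of $Z$ and $\tilde Z$ over $[\sigma_i,t_i]$ in two stages. First trace the graph of $Z$ up to $(t_i,Z_{t_i-})$ while the other point waits at $(\sigma_i,Z_{\sigma_i})$. Then, for $t\in[\sigma_i,t_i]$, match $(t,\tilde Z_t)$ with $(t_i,Z_{t_i-}+\eps\chi_i(t)z_i)$. The times differ by at most $\tau$. The positions differ by at most the oscillation of $Z$ on $[\sigma_i,t_i)$, which is at most $\tau(\Theta+6R)$. With \eqref{XZ} and \eqref{windows} we obtain
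\begin{equation}\label{XZt}
\rho(X,\tilde Z)=o_P(w).
\end{equation}

\emph{Step 5: comparison with the controlled path.}
Let $Y=y^g$. Then
\begin{align*}
\dot Y&=A_{\bar\psi}(t,Y)+\int_\X\big(G(t,Y,v)-z\big)(g-\bar\psi)\,d\nu+f+\sum_i\frac\eps{\mu_i}\int_\X1_{D_i}z\,d\nu,\\
\dot{\tilde Z}&=A_{\bar\psi}(t,\tilde Z)+\big(A_{\bar\psi}(t,Z)-A_{\bar\psi}(t,\tilde Z)\big)+f+\sum_i\frac\eps{\mu_i}\int_\X1_{D_i}z_i\,d\nu .
\end{align*}
Note that $0\le g-\bar\psi\le g1_S$, and that $|z-z_i|\le\eta h_i^\alpha+c_\eta$ on $D_i$. The pathwise estimate \eqref{gron} gives
\[
|Y-\tilde Z|_T\le C\Big((1+|Y|_T)^\kappa\int_Sb_0g\,d\nu_T+n\tau\Theta+\eta\Sigma_\alpha+c_\eta\eps n\Big).
\]
By \eqref{UI} and \eqref{cost}, the integral tends to $0$ in mean. Moreover,
\[
(1+|Y|_T)^\kappa\le w+\rho(X,\tilde Z)+|Y-\tilde Z|_T .
\]
With probability tending to one, the last term can be absorbed into the left side of the preceding estimate. Using \eqref{few}, \eqref{windows} and \eqref{XZt}, we conclude that
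\[
\rho(X,Y)\le C\eta\,\Sigma_\alpha+o_P(w).
\]
By \eqref{size}, $\limsup_{\eps\to0}\PP(\rho(X,Y)>\delta w)\le C\eta/\delta$. In view of \eqref{cost}, it remains only to choose $\eta$ small.
\end{proof}

\subsection{Proof of Theorems \ref{main}(a) and \ref{cone}}\label{proofs}

Let $F:\D\to[0,b]$ be Borel and put $\mathcal V_\eps=-\eps\log\E e^{-F(X^\eps)/\eps}$. We prove that, for all $\delta>0$ and $y\in\D$,
\begin{align}
\liminf_{\eps\to0}\mathcal V_\eps&\ge m_\delta:=\inf\{F(x)+I(x'):\rho(x,x')\le\delta w(x)\},\label{V1}\\
\limsup_{\eps\to0}\mathcal V_\eps&\le I(y)+\sup\{F(x):|x-y|_T<\delta\}.\label{V2}
\end{align}

For \eqref{V1}, note that $m_\delta\le b$, because the path driven by $g=1$ has zero action. Choose $\eps$-optimal controls in \eqref{rep}. Their expected cost is at most $b+1$. Replace each by $1$ after the time at which its accumulated cost reaches $M$, and call the result $\varphi_\eps$. This does not increase the cost, and it alters the random measure with probability at most $(b+1)/M$. Apply Proposition \ref{key} with any $\delta'\le\delta$. For small $\eps$, since $I(y^{g_\eps})\le L_T(g_\eps)$,
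\[
\mathcal V_\eps+\eps+\frac{b(b+1)}M\ge\E\big[L_T(g_\eps)+F(X^{\eps,\varphi_\eps})\big]-\delta'\ge(1-\delta')m_\delta-\delta' .
\]
Let $\eps\to0$, $\delta'\to0$ and $M\to\infty$, in that order.

For \eqref{V2}, let $y$ be driven by $g$ with $L_T(g)<\infty$. Let $g_n=(g\vee n^{-1})\wedge n$ on $[0,T]\times K_n$, and $g_n=1$ elsewhere. Then $g_n$ lies between $1$ and $g$, so $L_T(g_n)\le L_T(g)$. By \eqref{gron} and dominated convergence,
\[
|y-y^{g_n}|_T\le C\int_{\X_T}|G(t,y_t,v)|\,|g-g_n|\,d\nu_T\to0 .
\]
Fix $n$ with $|y-y^{g_n}|_T<\delta/2$. Lemma \ref{weighted} applies to $e=X^{\eps,g_n}-y^{g_n}$ with $\RR=0$ and $w_t=(1+|X^{\eps,g_n}|_t)^\kappa$, since \eqref{L2} gives $\E\int w_{t-}^{-2}d[\MM]_t\le Cn\eps$. As $w_T\le1+|y^{g_n}|_T+|e|_T$, it follows that $|e|_T\to0$ in probability. Using $g_n$ in \eqref{rep} and optimizing over $g$ gives \eqref{V2}.

To obtain \eqref{LB} when $I(y)<\infty$, take $F(x)=b1_{\{\rho(x,y)\ge\delta\}}$ with $b>I(y)$ in \eqref{V2}. To obtain \eqref{UB}, let $\Gamma=\{x:\rho(x,\{I\le a\})>\delta w(x)\}$ and take $F=a1_{\Gamma^c}$ in \eqref{V1}. Then $m_\delta\ge a$ and $\PP(X^\eps\in\Gamma)\le e^{-\mathcal V_\eps/\eps}$. Finally, \eqref{laplace} follows on letting $\delta\to0$ in \eqref{V1} and \eqref{V2}. \qed

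\subsection{Proof of Theorem \ref{main}(b)}

Let $b=1/100$. There are $c>0$ and an infinite set $\mathcal J\subset\mathbb N$ such that $s_n>cn^{1-1/\alpha}$ for $n\in\mathcal J$ and $\sum_{n\in\mathcal J}e^{-bn/2}\le b$. For $n\in\mathcal J$ choose multiples $e^n_1,\dots,e^n_n$ of distinct basis vectors with $|e^n_i|=1$ and $\|e_i^n\|\le n^{1/\alpha-1}/c$. Let $\X$ be the disjoint union of the blocks $\{-1,1\}^n$, $n\in\mathcal J$. Let $\nu$ be uniform on the $n$th block, with mass $e^{-bn}/T$. Take $A=0$, $X_0=0$ and
\[
G(v)=\sqrt n\sum_{i=1}^nv_ie_i^n,\qquad v\in\{-1,1\}^n .
\]
On the $n$th block $|G|=n$ and $\|G\|\le n^{1/\alpha}/c$. Thus Condition \ref{KX} holds and $h^\alpha\in\HH$. By symmetry the compensator vanishes.

For $\vartheta\in H$ with $|\vartheta|^2=b$, the inequality $\cosh r\le e^{r^2/2}$ gives
\[
\eps\log\E e^{\langle\vartheta,X^\eps_T\rangle/\eps}=\sum_{n\in\mathcal J}e^{-bn}\Big(\prod_{i=1}^n\cosh\big(\sqrt n\langle\vartheta,e^n_i\rangle\big)-1\Big)\le\sum_{n\in\mathcal J}e^{-bn/2}\le b .
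\]
By Chebyshev's inequality, any $J$ that satisfies \eqref{LB} has $J(y)\ge|y_T|/10-b$. Hence $|y_T|\le2/5$ on $\{J\le3b\}$.

Now take $\eps=1/n$ with $n\in\mathcal J$. The probability that $N^{1/\eps}$ has exactly one atom, and that it lies in the $n$th block, is $ne^{-bn}e^{-nT\nu(\X)}\ge e^{-2bn}$. On this event $|X_T^\eps|=|X^\eps|_T=1$, so
\[
\rho(X^\eps,\{J\le3b\})\ge3/5>w(X^\eps)/4 .
\]
Thus \eqref{UB} fails with $a=3b$ and $\delta=1/4$. \qed

\subsection{Proof of Proposition \ref{limits}}

We identify the span of one or two basis vectors with $\mathbb R$ or $\mathbb R^2$. In both examples the drift is chosen to cancel the compensator.

(a) Let $X^\eps_t=\eps(P^1_{t/\eps},P^2_{t/\eps})$. Here $P^1$ is a unit rate compound Poisson process with standard exponential jumps, and $P^2$ is an independent unit rate Poisson process. For $n>1/T$, let $\Gamma_n$ be the set of paths for which $x_0=0$, $x^1_{1/n}\ge1$, and $x^2$ has a jump of size at least $1/n$. Let $\Gamma$ be the $\rho$-closure of $\bigcup_n\Gamma_n$. It is closed in both topologies, and
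\[
\PP(X^{1/n}\in\Gamma)\ge(1-e^{-1})e^{-n}(1-e^{-nT}).
\]
Each $x\in\Gamma$ is right continuous at $0$ with $x_0=0$, so it must lie in the closure of a single $\Gamma_n$. Therefore $x^2$ has a jump of size at least $1/n$ at some time $t$. If $\rho(X^\eps,x)<\delta$, the second coordinate of $X^\eps$ increases by at least $1/n-2\delta$ during $[t-\delta,t+\delta]$.

The LDP lower bound in either topology implies \eqref{LB}. Chebyshev's inequality then gives $J(x)\ge\lambda(1/n-2\delta)-2\delta(e^\lambda-1)$ for all $\lambda,\delta>0$. Letting $\delta\to0$ and then $\lambda\to\infty$, we find $J=\infty$ on $\Gamma$. So the upper bound fails for $\Gamma$.

(b) Let $\nu=\sum_{k\ge1}e^{-k!}\delta_{k!}$, $G(u,v)=-vu$ and $X_0=1$, so that $b_0=b_1=v\in\HH$. Each atom $v$ multiplies $X^\eps$ by $1-\eps v$. Along $\eps=1/(2\,k!)$, a negative value requires an atom of size at least $(k+1)!$, and this has superexponentially small probability. Hence \eqref{LB} forces $y_T\ge0$ whenever $J(y)<\infty$. Along $\eps=2/k!$, with probability at least $e^{-C/\eps}$ there is exactly one atom and its size is $k!$. On this event $X^\eps_T=-1$ and $|X^\eps|_T=1$. Thus \eqref{UB} fails for $a>C$ and $\delta=1/4$. \qed

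\section{The pollutant model with heavy tailed releases}\label{example}

In the model of \cite[Section 4]{BCD}, a pollutant is transported along a bounded interval by a convection--diffusion operator $L$ with Neumann boundary conditions, and decays at rate $\alpha_0\ge0$. A source at $x_i$, $1\le i\le r$, makes releases at rate $f_i$, with magnitudes distributed according to $F_i$. The eigenfunctions $\phi_j$, $j\ge0$, of $-L$ are uniformly bounded, and $\phi_0$ is a positive constant. The eigenvalues satisfy $\lambda_0=0$ and $\lambda_j\asymp j^2$, and the space $\Phi$ is defined by $\|\phi_j\|_n=(1+\lambda_j)^n$. With $\X=\{1,\dots,r\}\times[0,\infty)$ and $\nu(\{i\}\times da)=f_iF_i(da)$, the coefficients are
\[
G(i,a)[\phi]=a\,c_i\,\phi(x_i),\qquad A(u)[\phi]=u[L\phi-\alpha_0\phi]+\int_\X G[\phi]\,d\nu ,
\]
for certain constants $c_i>0$. The LDP in \cite[Theorem 4.3]{BCD} requires $\int e^{\delta a^2}F_i(da)<\infty$. The next result also covers exponential, Weibull and lognormal releases, and Pareto releases of finite variance.

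\begin{theorem}
Let $X_0\in\Phi_{-1}$ and $q\ge2$. If $\int a^2F_i(da)<\infty$ for all $i$, then the Freidlin--Wentzell bounds with action $I$ hold in $D([0,T]:\Phi_{-q})$ with $\kappa=1$. If $\int e^{\delta a^\alpha}F_i(da)<\infty$ for all $i$, for some $\delta>0$ and $\alpha>1/(2q-1)$, then they hold with $\kappa=0$.
\end{theorem}

\begin{proof}
Point evaluations belong to $\Phi_{-1}$, and the linear part of $A$ is diagonal with entries $-\lambda_j-\alpha_0\le0$. Thus Condition \ref{KX} holds with $p_0=1$, and $q$ is admissible for $p=1$. The noise is additive, $s_j\asymp j^{-2(q-1)}$, and $\|G(i,a)\|_{-1}\le Ca\le G(i,a)[C'\phi_0]$. Apply Theorem \ref{cone} for the first statement and Theorem \ref{main}(a) for the second.
\end{proof}

The bounds remain informative when the tails are heavy. The weighted total mass $X^\eps_T[\phi_0]$ is a constant plus a Poisson integral of a nonnegative function. Its lower deviations are therefore exponentially unlikely, and $I(y)>0$ whenever $y_T[\phi_0]$ is below the nominal value.

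\section{Appendix}

\subsection{Proof of Lemma \ref{exist}}

We follow the Galerkin construction of \cite{KX,BCD}. Let $P_d$ be the projection onto the span of the first $d$ basis vectors, which is orthogonal in every $\Phi_{-r}$. By Carath\'eodory's theorem and \eqref{mono}, the equation $\dot y^d=P_d(A_g(t,y^d)+f)$, $y^d_{t_0}=P_du$, has a unique local solution. By Condition \ref{KX}(b) and (c), the function $\ell=(1+\|y^d\|^2)^{1/2}$ satisfies
\[
\dot\ell\le\big(K/2+\sqrt K\,\|g(t,\cdot)-1\|_{L^2(\nu)}\big)\ell+\|f\| .
\]
Hence $y^d$ is global and obeys the stated bound. By Condition \ref{KX}(c), the $y^d$ are equicontinuous in $H$.

Choose $r\ge q$ such that $V\to\Phi_{-r}$ is compact. Then $\{y^d\}$ is precompact in $C([t_0,T]:\Phi_{-r})$, and every limit point $y$ obeys the same bound in $V$. Condition \ref{KX}(a), with $r$ in place of $p$, and dominated convergence allow passage to the limit in the equation tested against each $\phi_j$. Since $A_g(t,y_t)$ is integrable in $H$, the equation holds in $H$. Uniqueness follows from \eqref{gron}. Thus the whole sequence converges, and $y$ inherits measurable, nonanticipating dependence on the data from the $y^d$. \qed

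\subsection{Proof of Lemma \ref{cells}}

Let $\mathcal N(r)$ be the least number of Borel sets of $H$-diameter at most $r$ that cover the unit ball of $V$. Let $E_n=E\cap\{2^n\le h<2^{n+1}\}$. For $n\ge n_0$, split $E_n$ according to the value of $z$ into at most
\[
N_n=\mathcal N\big(\eta\,2^{n(\alpha-1)-1}\big)
\]
cells, on each of which $z$ varies by at most $\eta2^{n\alpha}\le\eta h^\alpha$ in $H$. Use $E\cap\{h<2^{n_0}\}$ as one further cell, and put $c_\eta=2^{n_0+1}$. It remains to show that, for some $n_0$,
\[
\sum_{n\ge n_0}N_n\,\nu_T(E_n)^\eta<\infty .
\]

If $\alpha>1$, then $N_n=1$ for large $n$. If $\alpha=1$, then $N_n$ is a finite constant, because the injection is compact. In both cases it suffices that $\nu_T(E_n)\le C4^{-n}$, which follows from $\|z\|\in L^2(\nu_T)$. This covers Case II.

Now let $\alpha<1$ and $\beta=\alpha/(1-\alpha)$. The hypothesis says that $js_j^\beta\to0$. Hence $d(r)=\#\{j:s_j>r\}=o(r^{-\beta})$ as $r\to0$. We use the classical volume estimate for ellipsoids (cf.\ \cite{Mi}). Project the unit ball of $V$ onto the $d(r)$ coordinates with $s_j>r$. This moves each point by at most $r$ in $H$. The image is an ellipsoid $\mathcal E$ with semiaxes $s_j$, and it contains the ball of radius $r$. The open balls of radius $r/2$ around the points of a maximal $r$-separated subset of $\mathcal E$ are disjoint and lie in $\frac32\mathcal E$. Comparing volumes,
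\[
\log\mathcal N(4r)\le\sum_{s_j>r}\log\frac{3s_j}r=d(r)\log3+\int_r^1\frac{d(s)}s\,ds=o(r^{-\beta}).
\]
Therefore $\log N_n=o(2^{n\alpha})$. On the other hand, $h^\alpha\in\HH$ gives $\nu_T(E_n)\le C\exp(-\delta2^{n\alpha})$, and the series converges. \qed

\end{document}
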